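\documentclass[preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm,slashed,hyperref}
\begin{document}

\title{$B_c$, $B_s$ and $D_s$ electroproduction: closed-form cross sections and threshold corrections beyond leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subprocess $\gamma^*+g\to B_c^{(*)}+b+\bar c$, which governs $B_c$ production at lepton-hadron colliders, has so far been evaluated numerically and at leading order (LO). Within nonrelativistic quantum chromodynamics, this study derives all next-to-leading order (NLO) terms that are singular at the partonic threshold. The soft-gluon terms are obtained for any final-state kinematics, photon virtuality and polarization, and are resummed to next-to-leading logarithmic accuracy. The 24 Born diagrams are summed in closed form at threshold, for arbitrary quark masses and $Q^2$. The partonic double-spin asymmetry there is $0.66$ for a real photon and reaches $1$ at $Q^2=38\,\mathrm{GeV}^2$. In the heavy-quark limit, the cross section factorizes at every transverse momentum, with a hadronization probability between $1$ and $25/16$ times the fragmentation probability. This accounts for the quark-mass sensitivity of the $B_s$ rate. The NLO correction is not complete, since most of its nonsingular part is not computed.
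\end{abstract}

\maketitle

\section{Introduction}

Bound states of heavy quarks separate the scale at which quarks are created from the scale at which they bind. Nonrelativistic quantum chromodynamics (NRQCD) \cite{BBL} uses this separation to write a production rate as a perturbative coefficient times a long-distance matrix element. The $B_c$ meson, first seen by CDF \cite{CDF}, is a demanding application, because two heavy pairs of different flavor must be created in the hard collision.

Photon-induced $B_c$ production has been studied since the 1990s. Refs.~\cite{BLS,KLR} computed $\gamma\gamma\to B_c^{(*)}b\bar c$, and Ref.~\cite{BKL} computed $\gamma g\to B_c^{(*)}b\bar c$. They found that the fragmentation approximation \cite{BCY,BCFY} fails at the transverse momenta where most events lie. Ref.~\cite{Bi} studied photoproduction at the LHeC, and Ref.~\cite{Cai} recently added the resolved-photon channels. Hu, Qiao and Sun \cite{HQS} treated a virtual photon. They obtained $27.6\,$fb for $B_c+B_c^*$ at the EIC, with an uncertainty of about a factor of two that comes mainly from the scale. They also observed that the $B_s$ and $D_s$ rates are very sensitive to the quark masses, and they left higher orders and polarization for future work.

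All of these are numerical leading order (LO) results. Next-to-leading order (NLO) corrections are known for other reactions, such as $Z$ decay \cite{QSZ,Ke} and exclusive $B_c$ pair production by two photons \cite{CYQ}. None appears to be available for $\gamma^{(*)}g\to B_c^{(*)}b\bar c$.

Near the partonic threshold, the dominant corrections come from soft and Coulomb gluons. The methods for treating them are established \cite{Sterman,CT,KS}. They have been applied to open heavy-quark electroproduction \cite{LM,KLMV}, to single quarkonium production \cite{Cacciari} and to $t\bar tH$ production \cite{Beenakker,Kulesza}. These are the closest precedents for the present work. The new features here are a composite color singlet whose constituents interact with the open quarks, and a Born amplitude that has to be found analytically.

This paper aims to take the calculation of Ref.~\cite{HQS} beyond LO and to include polarization. Equations~(\ref{eq:K}) and (\ref{eq:NLL}) give the NLO soft-gluon terms and their resummation, as a weight on the exact LO integrand. Equations~(\ref{eq:born})--(\ref{eq:nlo}) give every helicity cross section at threshold, with all singular NLO terms. Equation~(\ref{eq:HQ}) gives the cross section at general energy in the heavy-quark limit. No new integration over parton distributions is performed.

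\section{Formalism}

As in Ref.~\cite{HQS}, NRQCD factorization is assumed, with a color-singlet S-wave pair at leading order in its internal velocity. Formulas are written for $B_c^+=(c\bar b)$, with $M=m_b+m_c$ and $r_Q=m_Q/M$. For $B_s$ and $D_s$, only the masses, the electric charges and $R(0)$ change.

Let $q$ and $k$ be the photon and gluon momenta, with $q^2=-Q^2$ and $\hat s=(q+k)^2$. For a gluon of positive helicity, let $\hat\sigma_h$ be the cross section with total angular momentum $h=0,1,2$ along the gluon direction, defined with the flux $2(\hat s+Q^2)$. After integration over the lepton azimuth,
\begin{equation}
\frac{d\sigma}{dy\,dQ^2}=\frac{\alpha}{2\pi yQ^2}\Big\{[1+(1-y)^2]\sigma_T+2(1-y)\sigma_L+\lambda_e\lambda_p\,y(2-y)\Delta\sigma\Big\},
\end{equation}
where $y$ is the inelasticity and $\lambda_{e,p}=\pm1$ are the beam helicities. Here $\sigma_T$ and $\sigma_L$ are the convolutions of $(\hat\sigma_0+\hat\sigma_2)/2$ and $\hat\sigma_1$ with the gluon distribution $f_{g/p}$, and $\Delta\sigma$ is the convolution of $(\hat\sigma_0-\hat\sigma_2)/2$ with $\Delta f_{g/p}$.

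The meson amplitude is
\begin{equation}
\mathcal M=\sqrt{\frac{M}{2m_bm_c}}\,\frac{R(0)}{\sqrt{4\pi}}\,\mathcal M_{\rm free},
\label{eq:proj}
\end{equation}
where $c$ and $\bar b$ have the same four-velocity $U$ and are projected on a normalized spin and color-singlet state. If the two quark lines carry color matrices $C_b$ and $C_c$, the projection gives $C_bC_c/\sqrt{N_c}$. The open $b$ and $\bar c$ have four-velocities $U_1$ and $U_2$.

\emph{Soft gluons.}
The two constituents have equal velocities and opposite color charges, so their eikonal couplings cancel. Only the incoming gluon and the two open quarks radiate, and they admit the single color tensor $T^a_{ij}$. Emission of a soft gluon $l$ therefore multiplies each squared helicity amplitude by $g_s^2W$, with
\begin{equation}
W=N_c\sum_{i=1,2}\frac{k\cdot U_i}{k\cdot l\;U_i\cdot l}-\frac1{N_c}\frac{U_1\cdot U_2}{U_1\cdot l\;U_2\cdot l}-C_F\sum_{i=1,2}\frac1{(U_i\cdot l)^2}.
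\end{equation}
The calculation is done in the rest frame of the $B_cb\bar c$ system, which has squared mass $s_F$ and four-velocity $U_F$. Define
\begin{equation}
z=\frac{s_F+Q^2}{\hat s+Q^2},\qquad \omega=\frac{s_F+Q^2}{2\sqrt{s_F}},\qquad \cosh\vartheta=U_1\cdot U_2 .
\end{equation}
As $z\to1$, the incoming gluon has energy $\omega$ and the soft gluon has energy $l_0=(1-z)\omega$.

Convergent angular averages of the terms of $l_0^2W$ are Lorentz invariant. Evaluating them in the rest frame of $U_i$ gives
\begin{gather}
\Big\langle\frac{l_0^2}{(U_i\cdot l)^2}\Big\rangle=1,\qquad
\Big\langle\frac{l_0^2\,U_1\cdot U_2}{U_1\cdot l\;U_2\cdot l}\Big\rangle=\vartheta\coth\vartheta,\nonumber\\
\Big\langle\frac{l_0^2\,k\cdot U_i}{k\cdot l\;U_i\cdot l}-\frac{l_0^2\,k\cdot U_F}{k\cdot l\;U_F\cdot l}\Big\rangle=\ln\frac{k\cdot U_i}{\omega}.
\end{gather}
For the last average, exclude a small cone $1-\cos\theta<\delta$ around $k$. The second term gives $\frac12\ln(2/\delta)$. The first gives the same with $\delta$ replaced by $\delta\,\omega^2/(k\cdot U_i)^2$, the size of the cone in the rest frame of $U_i$.

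Thus $l_0^2W$ equals $2N_c/(1-\cos\theta)$ plus a function whose average is
\begin{equation}
D=N_c\ln\frac{(k\cdot U_1)(k\cdot U_2)}{\omega^2}-\frac{\vartheta\coth\vartheta}{N_c}-2C_F .
\label{eq:D}
\end{equation}
In $4-2\epsilon$ dimensions the collinear term is integrated with $\int_{-1}^1dt\,(1-t^2)^{-\epsilon}/(1-t)=-4^{-\epsilon}/\epsilon+O(\epsilon)$. The emission probability is then
\begin{equation}
\frac{\alpha_s}{\pi}\frac{dl_0}{l_0}\Big[-\frac{N_c}{\epsilon}+N_c\ln\frac{4l_0^2}{\mu_F^2}+D\Big].
\end{equation}
The $\overline{\rm MS}$ counterterm of the gluon distribution removes the pole, and the virtual corrections cancel the divergence at $l_0=0$. With $P$ the proton momentum, the result is
\begin{align}
d\sigma&=\int dx_0\,d\hat\sigma^{(0)}(x_0P)\int_{x_0}^1\frac{dz}{z}\,f_{g/p}\Big(\frac{x_0}{z},\mu_F\Big)K(z),\nonumber\\
K(z)&=\delta(1-z)+\frac{\alpha_s}{\pi}\bigg\{2N_c\Big[\frac{\ln(1-z)}{1-z}\Big]_+
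+\Big(N_c\ln\frac{4\omega^2}{\mu_F^2}+D\Big)\Big[\frac1{1-z}\Big]_+\nonumber\\
&\qquad+\Big(\frac{3\beta_0}{4}\ln\frac{\mu_R^2}{4\omega^2}+\frac{\beta_0}{4}\ln\frac{4\omega^2}{\mu_F^2}+C_0\Big)\delta(1-z)+\dots\bigg\}.
\label{eq:K}
\end{align}
Here $\beta_0=11-2n_f/3$. The logarithms multiplying $\delta(1-z)$ follow from the running of the Born factor $\alpha_s^3$ and from the term $\frac12\beta_0\delta(1-z)$ of the gluon splitting function. The scale-independent function $C_0$ of the Born momenta and spins is not computed. The dots denote terms integrable at $z=1$, including the quark-initiated channels. The polarized splitting function has the same $z\to1$ limit, so Eq.~(\ref{eq:K}) also holds for $\Delta\sigma$.

The resummation theorem of Refs.~\cite{Sterman,CT,KS} states that, in Mellin space, the threshold logarithms exponentiate into a universal factor for each incoming parton and a wide-angle factor governed by the one-loop soft anomalous dimension. The latter is in general a color matrix. Here the color space is one-dimensional, so it is fixed by the number $D$. At next-to-leading logarithmic (NLL) accuracy, the moments $K_N=\int_0^1dz\,z^{N-1}K(z)$ are
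\begin{equation}
\ln K_N=\int_0^1dz\,\frac{z^{N-1}-1}{1-z}\bigg\{\int_{\mu_F^2}^{4\omega^2(1-z)^2}\frac{d\mu^2}{\mu^2}A\big(\alpha_s(\mu)\big)+\frac{\alpha_s\big(2\omega(1-z)\big)}{\pi}D\bigg\},
\label{eq:NLL}
\end{equation}
understood order by order in $\alpha_s$, with
\begin{equation}
A(\alpha_s)=N_c\frac{\alpha_s}{\pi}\Big\{1+\frac{\alpha_s}{2\pi}\Big[N_c\Big(\frac{67}{18}-\frac{\pi^2}{6}\Big)-\frac{5n_f}{9}\Big]\Big\}.
\end{equation}

\emph{The Born amplitude at threshold.}
At $\hat s=4M^2$ all four quarks are at rest. In units $M=1$, and with $\eta=Q^2/4M^2$,
\begin{equation}
k=\omega(1,0,0,1),\qquad q=(q_0,0,0,-\omega),\qquad \omega=1+\eta,\qquad q_0=1-\eta .
\end{equation}
The gluon polarization is $\bm\varepsilon=(1,i,0)/\sqrt2$. The photon polarization is $\bm e=\bm\varepsilon$ for $h=2$ and $\bm e=\bm\varepsilon^*$ for $h=0$. For $h=1$ it is $e^\mu=\sqrt\eta\,k^\mu/\omega$, which differs from the unit longitudinal vector by a multiple of $q^\mu$.

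Write $\hat a=\bm\sigma\cdot\bm a$ and $\sigma_\pm=(\sigma_x\pm i\sigma_y)/\sqrt2$. Then $\hat\varepsilon=\sigma_+$, $\sigma_\pm\sigma_\mp=1\pm\sigma_z$ and $\sigma_z\sigma_\pm=\pm\sigma_\pm$.

Consider the 12 diagrams in which the photon couples to a quark line $Q$ of mass $r$. The other line $Q'$ has mass $r'=1-r$. Put $p=(r,\bm0)$, $\ell=(2r',\bm 0)$ and $S(p_1)=(\slashed p_1+r)/(p_1^2-r^2)$. In the Dirac representation $\bar u\Gamma v=2r\,\xi^\dagger\Gamma_{12}\chi$, where $\Gamma_{12}$ is the upper right block and $\xi,\chi$ are Pauli spinors. For a spatial vector $a$, the Dirac equation gives
\begin{gather}
\bar u\slashed\varepsilon S(p-k)=\frac{\bar uF}{2r},\qquad S(k-p)\slashed\varepsilon v=\frac{Fv}{2r},\qquad
F=\frac{\slashed\varepsilon\slashed k}{\omega}=\begin{pmatrix}-\hat\varepsilon\sigma_z&\hat\varepsilon\\ \hat\varepsilon&-\hat\varepsilon\sigma_z\end{pmatrix},\nonumber\\
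\bar u\slashed aS(p+\ell)=-\tfrac12\bar u\slashed a,\qquad S(-p-\ell)\slashed av=-\tfrac12\slashed av .
\label{eq:ident}
\end{gather}
The remaining denominators are $\ell^2=4r'^2$, $(\ell-k)^2=-4r'(r+\eta)$ and $(q-p)^2-r^2=-2\Delta$. The abbreviations used are
\begin{equation}
\Delta=r+\eta(2-r),\qquad \rho=\frac{r(1-\eta)}{\Delta},\qquad \kappa=\frac{r(1+\eta)}{(r+\eta)\Delta}.
\label{eq:abbr}
\end{equation}
Below, $X\otimes X'$ means $(\xi^\dagger X\chi)_Q(\xi^\dagger X'\chi)_{Q'}$, and the common factor $ee_Qg_s^3$ is dropped.

In six diagrams the incoming gluon also couples to $Q$. The exchanged gluon $G$ then creates the $Q'$ pair and enters the $Q$ line as $\slashed a/2r'$, where $\bm a$ is the vector of Pauli matrices of $Q'$. Read from $\bar u$, the vertex orderings $(g\gamma G)$, $(gG\gamma)$ and $(\gamma gG)$ have color $T^aT^b\otimes T^b$. Their sum, with the three terms in this order, is
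\begin{align}
L&=\frac1{4r'}\Big[\hat\varepsilon\hat e\hat a+\frac{q_0\,\hat\varepsilon\hat a\hat e-\omega\,\hat\varepsilon\sigma_z\hat a\sigma_z\hat e}{\Delta}+\rho\,\hat e\hat\varepsilon\hat a\Big]&&(h=0,2),\nonumber\\
L&=\frac{\sqrt\eta}{2r'\Delta}\Big[0+(\hat\varepsilon\hat a\sigma_z-r'\hat\varepsilon\sigma_z\hat a)-r\,\hat\varepsilon\sigma_z\hat a\Big]&&(h=1).
\end{align}
The three reversed orderings have color $T^bT^a\otimes T^b$. Their sum $\tilde L$ is obtained by reversing each product of Pauli matrices. Inserting $\hat a=\sigma_z\otimes\sigma_z+\sigma_+\otimes\sigma_-+\sigma_-\otimes\sigma_+$ gives
\begin{equation}
L,\ \tilde L=\begin{cases}
\dfrac{\sigma_z\otimes\sigma_z+\sigma_+\otimes\sigma_-+\rho\,\sigma_-\otimes\sigma_+}{2r'}\pm\dfrac{\eta}{r'\Delta}\,1\otimes\sigma_z&(h=0),\\[2mm]
\dfrac{\sqrt\eta}{r'\Delta}\,(\sigma_z\pm1)\otimes\sigma_+&(h=1),\\[2mm]
\dfrac{1}{r'\Delta}\,\sigma_+\otimes\sigma_+&(h=2),
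\end{cases}
\label{eq:LR}
\end{equation}
where the upper sign refers to $L$.

In the other six diagrams, the $Q$ line absorbs the photon and emits a gluon of momentum $\ell-k$. Its current is
\begin{equation}
J^\mu=-\frac{\bar u\,[\gamma^\mu(\slashed\ell-\slashed k)\slashed e-\slashed e(\slashed\ell-\slashed k)\gamma^\mu]\,v}{2\Delta}
=\Big(0,\,-\frac{2ir}{\Delta}\,\bm k\times\bm e\Big)\,\xi^\dagger\chi .
\end{equation}
Four of these diagrams have the incoming gluon on $Q'$. By Eq.~(\ref{eq:ident}), they give $L'=\hat\varepsilon\sigma_z\hat J/(\ell-k)^2$ with color $T^b\otimes T^aT^b$, and $\tilde L'=\hat J\hat\varepsilon\sigma_z/(\ell-k)^2$ with color $T^b\otimes T^bT^a$. The last two contain the three-gluon vertex and have color $if^{abc}T^b\otimes T^c$. With the $Q'$ current $J'^\mu=(0,2r'\bm\sigma)$, current conservation reduces them to
\begin{equation}
G_3=\frac{2\,[(\varepsilon\cdot J)(k\cdot J')-(\varepsilon\cdot J')(k\cdot J)]}{\ell^2(\ell-k)^2}.
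\end{equation}
All six vanish unless $h=0$, in which case
\begin{equation}
L',\ \tilde L'=\frac{\kappa}{2r'}\,1\otimes(1\pm\sigma_z),\qquad G_3=-\frac{\omega\kappa}{2r'^2}\,1\otimes\sigma_z .
\label{eq:LRp}
\end{equation}

For $Q=b$, the singlet projection assigns to $(L,\tilde L,L',\tilde L',G_3)$ the factors
\begin{equation}
\Big(C_F,\,-\frac1{2N_c},\,-\frac1{2N_c},\,C_F,\,-\frac{N_c}{2}\Big)\frac{T^a}{\sqrt{N_c}} .
\end{equation}
For $Q=c$, $C_F$ and $-1/2N_c$ are interchanged and the last entry changes sign. The terms proportional to $1\otimes\sigma_z$ combine through
\begin{equation}
\frac{\eta}{r'\Delta}-\frac{\kappa}{2r'}+\frac{\omega\kappa}{2r'^2}=\frac{1}{2r'^2}.
\label{eq:cancel}
\end{equation}

Adding both flavors gives $\mathcal M_{\rm free}=eg_s^3\,T^a\mathcal A_h/(\sqrt{N_c}M^2)$. With the $b$ line written first,
\begin{align}
\mathcal A_0&=a_0\,1\otimes1+a_z\,\sigma_z\otimes\sigma_z+a_+\,\sigma_+\otimes\sigma_-+a_-\,\sigma_-\otimes\sigma_++f_b\,1\otimes\sigma_z-f_c\,\sigma_z\otimes1,\nonumber\\
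\mathcal A_1&=\sqrt\eta\,\big[d_b\,(C_d\sigma_z+\tfrac12N_c)\otimes\sigma_++d_c\,\sigma_+\otimes(C_d\sigma_z-\tfrac12N_c)\big],\nonumber\\
\mathcal A_2&=C_d(d_b+d_c)\,\sigma_+\otimes\sigma_+ .
\label{eq:A}
\end{align}
Here $C_d=C_F-1/2N_c=7/6$, $g_b=e_b/r_c$, $g_c=e_c/r_b$, and
\begin{gather}
a_0=\frac{C_d}{2}(g_b\kappa_b+g_c\kappa_c),\qquad a_z=\frac{C_d}{2}(g_b+g_c),\nonumber\\
a_+=\frac{C_d}{2}(g_b+g_c\rho_c),\qquad a_-=\frac{C_d}{2}(g_b\rho_b+g_c),\nonumber\\
f_b=\frac{N_ce_b}{4r_c^2},\qquad f_c=\frac{N_ce_c}{4r_b^2},\qquad d_Q=\frac{g_Q}{\Delta_Q}.
\label{eq:coef}
\end{gather}
A subscript $Q$ on $\Delta$, $\rho$ or $\kappa$ means $r=r_Q$ in Eq.~(\ref{eq:abbr}).

The spin projection replaces $X_b\otimes X_c$ by $X_b\Pi X_c/\sqrt2$, acting between the spinors of the open quarks. For the pseudoscalar $\Pi=1$. For the vector with spin $+1,0,-1$ along $\bm k$, $\Pi=\sigma_-,\sigma_z,\sigma_+$. If $Y_h$ is the resulting $2\times2$ matrix, the sum over open-quark spins is $S_h={\rm Tr}\,Y_hY_h^\dagger$.

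\emph{Coulomb gluons.}
Let $E=\sqrt{\hat s}-2M$. The one-loop terms of relative order $\alpha_s/\sqrt E$ come from Coulomb exchange between two slow quarks \cite{BS}. Take a pair $ij$ with reduced mass $m_{ij}$, relative speed $v_{ij}$ and momentum $p=m_{ij}v_{ij}$. With a gluon mass $\lambda\to0$, the first-order correction to its wave function at the origin is
\begin{equation}
-2m_{ij}\alpha_s\,\bm T_i\cdot\bm T_j\int_0^\infty dx\,e^{(ip-\lambda)x}\frac{\sin px}{px}
=-\bm T_i\cdot\bm T_j\,\frac{\alpha_s}{v_{ij}}\Big[\frac\pi2+i\ln\frac{2m_{ij}v_{ij}}{\lambda}\Big].
\end{equation}

There are six pairs. Exchange between $c$ and $\bar b$ is already contained in $R(0)$. An open quark $j$ has the same speed $v$ relative to both constituents, and $\bm T_c+\bm T_{\bar b}$ annihilates the singlet. Its two exchanges with the constituents therefore add up to
\begin{equation}
-i\,\bm T_j\cdot\bm T_c\,\frac{\alpha_s}{v}\ln\frac{m_{jc}}{m_{j\bar b}} .
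\label{eq:transfer}
\end{equation}
This term converts an octet pair into a singlet, as in the color transfer of Ref.~\cite{NQS}, and it is nonzero for unequal masses. However, the spin matrices and coefficients in Eqs.~(\ref{eq:LR}) and (\ref{eq:LRp}) are real, and so are the color factors. Its interference with the Born amplitude is thus purely imaginary and drops out at NLO. It does contribute at order $\alpha_s^2/v^2$, so the Coulomb terms are not resummed here with a two-body Sommerfeld factor.

Only the open $b\bar c$ pair remains. It is a color octet, with $\bm T_b\cdot\bm T_{\bar c}=1/2N_c$, and it multiplies the cross section by $1-\pi\alpha_s/(2N_cv_{12})$. In three-body phase space, its internal energy $E'=m_rv_{12}^2/2$ is distributed as $\sqrt{E'(E-E')}$, where $m_r=m_bm_c/M$. Hence
\begin{equation}
\Big\langle\frac1{v_{12}}\Big\rangle=\frac{B(1,\frac32)}{B(\frac32,\frac32)}\sqrt{\frac{m_r}{2E}}=\frac{16}{3\pi}\sqrt{\frac{m_r}{2E}} .
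\label{eq:coul}
\end{equation}

\emph{The heavy-quark limit.}
Now let the lighter mass $m=m_c$ be small compared with $M$, at fixed $\hat s/M^2>4$ and fixed $Q^2/M^2$. The leading region consists of the hard process $\gamma^*g\to b\bar b$ and a soft gluon $\ell=m(U+U_2)$ that creates the light pair. It contributes a fraction of order $\alpha_s^2|R(0)|^2/m^3$ of the $b\bar b$ rate. If the $\bar c$ is hard, or if an incoming boson couples to the light line, the exchanged gluon has virtuality at least of order $mM$. These contributions, which include the recombination terms of Ref.~\cite{BJM}, are suppressed by $m/M$ up to logarithms.

After the singlet projection, emission from $\bar b$, $b$ and the incoming gluon has color factors $-C_F$, $-1/2N_c$ and $N_c/2$. The soft current is
\begin{equation}
\mathcal J^\mu=\frac{N_c}{2}\frac{k^\mu}{k\cdot\ell}-\frac1{2N_c}\frac{U_1^\mu}{U_1\cdot\ell}-C_F\frac{U^\mu}{U\cdot\ell},\qquad \ell\cdot\mathcal J=0 .
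\end{equation}
By Eq.~(\ref{eq:proj}), the probability of forming a meson of either spin is
\begin{equation}
\mathcal P=\frac{g_s^4|R(0)|^2}{8\pi mN_c}\int\frac{d^3p_2}{(2\pi)^32p_2^0}\,
\frac{{\rm Tr}[(m\slashed U+m)\slashed{\mathcal J}(\slashed p_2-m)\slashed{\mathcal J}]}{(\ell^2)^2},
\end{equation}
with $p_2=mU_2$. Since $\mathcal J$ is real, the same trace with a spin insertion $\gamma_5\slashed s$ vanishes. The light constituent is therefore unpolarized, and a meson of spin $J$ receives the fraction $(2J+1)/4$.

With $\gamma=U\cdot U_2$, the trace is $-4m^2[2(\mathcal J\cdot U)^2+(1+\gamma)\mathcal J^2]$ and $\ell^2=2m^2(1+\gamma)$. In the meson rest frame write $\ell=m(1+\gamma)(1,\bm\beta)$. Then $1+\gamma=2/(1-\beta^2)$, $d^3p_2/p_2^0=m^2(1+\gamma)^3d^3\beta$, and $\mathcal J^0=\bm\beta\cdot\bm{\mathcal J}$. It follows that
\begin{gather}
\mathcal P=\frac{\alpha_s^2|R(0)|^2}{8\pi^2N_cm^3}\,\Big\|\frac{N_c}{2}\bm j_{\bm n}-\frac{1}{2N_c}\bm j_{\bm w}\Big\|^2,\qquad
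\bm j_{\bm w}=\frac{\bm w}{1-\bm\beta\cdot\bm w},\nonumber\\
\|\bm j\|^2=\int_{\beta<1}d^3\beta\,\big[\bm j^2-(2-\beta^2)(\bm\beta\cdot\bm j)^2\big].
\label{eq:norm}
\end{gather}
Here $\bm n$ is the direction of the incoming gluon and $\bm w$ is the velocity of the open $b$, both in this frame.

The form $\|\cdot\|$ is a norm, because $\beta^2(2-\beta^2)<1$. Integration over the components of $\bm\beta$ transverse to $\bm w$ gives
\begin{equation}
\|\bm j_{\bm w}\|^2=\pi w^2\int_{-1}^1dt\,\frac{(1-t^2)^2(1-t^2/2)}{(1-wt)^2}\ \le\ \|\bm j_{\bm n}\|^2=\frac{32\pi}{15}.
\label{eq:bound}
\end{equation}
The inequality holds because the integral is a power series in $w^2$ with positive coefficients.

\section{Results}

Near threshold the three-body phase space is $E^2\sqrt{r_br_c}/(128\sqrt2\pi^2)$, the flux is $8M^2(1+\eta)$, and the color average is $1/2N_c$. Equations~(\ref{eq:proj}) and (\ref{eq:A}) then give, as $E\to0$,
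\begin{equation}
\hat\sigma_h^{(0)}=\frac{\pi\alpha\alpha_s^3\,|R(0)|^2\,E^2}{64\sqrt2\,N_c\sqrt{r_br_c}\,M^7(1+\eta)}\,S_h .
\label{eq:born}
\end{equation}
For the pseudoscalar ($P$) and the vector ($V$),
\begin{align}
S_0^P&=(a_0+a_z+a_++a_-)^2+(f_b-f_c+a_+-a_-)^2,\nonumber\\
S_0^V&=\big[(a_0+a_z-a_+-a_-)^2+(f_b-f_c-a_++a_-)^2\big]_0\nonumber\\
&\quad+\big[(a_0-a_z+f_b+f_c)^2\big]_{+}+\big[(a_0-a_z-f_b-f_c)^2\big]_{-},\nonumber\\
S_1^P&=4\eta C_F^2(d_b-d_c)^2,\qquad
S_1^V=\big[4\eta C_F^2(d_b+d_c)^2\big]_0+\big[2\eta(d_b^2+d_c^2)/N_c^2\big]_+,\nonumber\\
S_2^P&=0,\qquad S_2^V=\big[4C_d^2(d_b+d_c)^2\big]_+ .
\label{eq:S}
\end{align}
The subscript on each bracket is the spin projection of the vector meson.

At threshold Eq.~(\ref{eq:D}) gives $D=-N_c$. Emission of energy $l_0=tE$ rescales Eq.~(\ref{eq:born}) by $(1-t)^2$, and $\int_0^1dt\,[(1-t)^2-1]/t=-3/2$. Convolving with Eq.~(\ref{eq:K}) and adding the Coulomb term from Eq.~(\ref{eq:coul}) yields
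\begin{align}
\hat\sigma_h^{\rm NLO}=\hat\sigma_h^{(0)}\bigg\{1+\frac{\alpha_s}{\pi}\bigg[&N_c\ln^2\frac E\omega-4N_c\ln\frac E\omega-\frac{8\pi}{3N_c}\sqrt{\frac{m_r}{2E}}+\frac{3\beta_0}{4}\ln\frac{\mu_R^2}{4\omega^2}\nonumber\\
&+\Big(N_c\ln\frac E\omega-\frac{3N_c}{2}+\frac{\beta_0}{4}\Big)\ln\frac{4\omega^2}{\mu_F^2}+O(1)\bigg]\bigg\},
\label{eq:nlo}
\end{align}
with $\omega=M+Q^2/4M$. Equation~(\ref{eq:nlo}) contains every term of the relative NLO correction that diverges as $E\to0$. These terms do not depend on $h$ or on the meson spin. Spin asymmetries and ratios at threshold therefore receive no enhanced NLO correction.

The parameters of Ref.~\cite{HQS} are used: $m_b=4.9\,$GeV, $m_c=1.5\,$GeV and $m_s=0.5\,$GeV. For $B_c$ at $E=1\,$GeV, $Q^2=0$ and $\mu_R=\mu_F=2\omega$, the logarithms in the square bracket sum to $32.6$, and the Coulomb term is $-2.1$. Soft gluons dominate, and they are large enough to require Eq.~(\ref{eq:NLL}).

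\begin{table}[t]
\caption{Threshold values for $B_c$ and $B_c^*$ from Eq.~(\ref{eq:S}). The asymmetry $\hat a_{LL}=(\hat\sigma_0-\hat\sigma_2)/(\hat\sigma_0+\hat\sigma_2)$ and $\hat\sigma_L/\hat\sigma_T$ refer to the sum of both mesons.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$\eta$&$Q^2$ (GeV$^2$)&$S_0^P$&$S_0^V$&$S_2^V$&$S_1^P$&$S_1^V$&$\hat\sigma_T^V/\hat\sigma_T^P$&$\hat a_{LL}$&$\hat\sigma_L/\hat\sigma_T$\\ \hline
0&0&29.2&62.5&18.8&0&0&2.78&0.66&0\\
0.1&16.4&35.0&52.5&1.47&9.83&0.35&1.54&0.97&0.23\\
0.5&81.9&43.0&46.3&0.34&11.6&0.41&1.08&0.99&0.27
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists the spin observables. The dominance of $B_c^*$ fades quickly with $Q^2$, and longitudinal photons produce almost only the pseudoscalar at the virtualities shown. Because $e_b$ and $e_c$ have opposite signs, the $h=2$ amplitude has a zero. The condition $d_b+d_c=0$ places it at
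\begin{equation}
Q^2=\frac{4m_bm_c}{r_b(1+r_b)-2r_c(1+r_c)}=38\,\mathrm{GeV}^2 ,
\end{equation}
where $\hat a_{LL}=1$.

In the heavy-quark limit, Eqs.~(\ref{eq:norm}) and (\ref{eq:bound}) give, at LO and for each $h$,
\begin{equation}
d\hat\sigma_h=(2J+1)\,\frac{16\alpha_s^2|R(0)|^2}{405\pi m^3}\;\Omega\;d\hat\sigma_h(\gamma^*g\to b\bar b),\qquad
\Omega=\frac{\|9\bm j_{\bm n}-\bm j_{\bm w}\|^2}{64\|\bm j_{\bm n}\|^2}.
\label{eq:HQ}
\end{equation}
The meson carries the velocity of the $\bar b$. The triangle inequality implies
\begin{equation}
1\le\Omega\le\frac{25}{16}
\end{equation}
at every point of phase space, and hence for any cuts on the meson. Near threshold $\bm w\to0$ and $\Omega\to81/64$. At large $p_T$, $\bm w\to\bm n$ and $\Omega\to1$. Equation~(\ref{eq:HQ}) thus extends the heavy-quark limit of fragmentation \cite{BCFY} down to $p_T=0$.

These results pass four checks.
\begin{itemize}
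\item In Eq.~(\ref{eq:cancel}), the poles at $\Delta=0$ and $\eta=-r$ cancel among three classes of diagrams, which tests their relative signs.

\item Replacing the gluon by a photon gives $\gamma\gamma\to B_c^{(*)}b\bar c$. In units of $C_F$, Eqs.~(\ref{eq:LR}) and (\ref{eq:LRp}) give $f_Q=0$, $a_0=2e_be_c/r_br_c$, $a_z=a_\pm=e_b^2/r_c+e_c^2/r_b$, and the $h=2$ coefficient $2(e_b^2+e_c^2)/r_br_c$. Equation~(\ref{eq:born}) is multiplied by $2N_c\alpha/\alpha_s$. With the parameters of Ref.~\cite{BLS}, this predicts $\sigma(B_c^*)/E^2\to0.140\,\mathrm{pb/GeV^2}$. A cubic extrapolation of $\ln(\sigma/E^2)$ in $\ln\sqrt s$ through the four values tabulated there gives $0.136\,\mathrm{pb/GeV^2}$. The near cancellation in $a_0+3a_z$ also explains the strong suppression of the pseudoscalar reported there.

\item For $\Omega=1$, the coefficient in Eq.~(\ref{eq:HQ}) equals the $m/M\to0$ limit of the fragmentation probabilities of Ref.~\cite{BCY}. For $E\ll m\ll M$, the integrand of Eq.~(\ref{eq:norm}) can be folded with the open-beauty threshold cross section $\pi\alpha\alpha_se_b^2\sqrt{(E-2m\beta^2)/M}/[M^2(1+\eta)]$. The result is
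\[
\hat\sigma_0^{P+V}=\frac{\pi N_ce_b^2\alpha\alpha_s^3|R(0)|^2E^2}{256\sqrt2\,m^{9/2}M^{5/2}(1+\eta)},
\]
which is Eq.~(\ref{eq:born}) with $S_0^P+S_0^V\to4f_b^2$.

\item For a Born term proportional to $\sqrt E$, the steps leading to Eq.~(\ref{eq:nlo}) give $N_c[\ln^2(8\beta_Q^2)-5\ln(8\beta_Q^2)]$, where $\beta_Q$ is the quark velocity. This is the known result for $\gamma^*g\to Q\bar Q$ \cite{KLMV}.
\end{itemize}

Equation~(\ref{eq:HQ}) accounts for the mass sensitivity found in Ref.~\cite{HQS}. The scaling $m^{-3}$, noted for the total photoproduction rate in Ref.~\cite{BKL}, holds point by point at leading power, so it cancels in normalized distributions and asymmetries. For $m_s=0.47$ and $0.53\,$GeV it predicts shifts of $+20\%$ and $-16\%$. The numerical shifts in Ref.~\cite{HQS} are $+21\%$ and $-17\%$ for $B_s$, and $+21\%$ and $-16\%$ for $B_s^*$.

One nonsingular NLO term can also be obtained in this limit. Massless-quark vacuum polarization on the soft gluon multiplies the integrand of Eq.~(\ref{eq:norm}) by
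\begin{equation}
1-\frac{\alpha_sn_f}{3\pi}\Big(\ln\frac{\mu_R^2}{\ell^2}+\frac53\Big),\qquad \ell^2=\frac{4m^2}{1-\beta^2}.
\end{equation}
At leading color only $\bm j_{\bm n}$ contributes. Its angular integral gives the normalized weight $\frac{15}{8}[\beta^4-3\beta^2+2\beta(2-\beta^2)\,{\rm artanh}\,\beta]\,d\beta$. The integrals of $\ln(1-\beta^2)$ against $\beta^4$, $\beta^2$ and $\beta(2-\beta^2)\,{\rm artanh}\,\beta$ are
\[
\tfrac25\ln2-\tfrac{46}{75},\qquad \tfrac23\ln2-\tfrac89,\qquad \tfrac43\ln2-\tfrac{67}{36}.
\]
Hence $\langle\ln(\ell^2/m^2)\rangle=751/240$, and the correction factor is
\begin{equation}
1-\frac{2\alpha_sn_f}{3\pi}\ln\frac{\mu_R}{\mu_*},\qquad \mu_*=e^{117/160}\,m\approx2.08\,m ,
\label{eq:blm}
\end{equation}
independently of $p_T$, $Q^2$ and $\hat s$.

In the prescription of Ref.~\cite{BLM}, two of the three couplings should then be evaluated at $\mu_*$ rather than at the transverse mass. With the one-loop coupling of Ref.~\cite{HQS}, this raises the $B_c$ rate by a factor of $1.6$ to $1.9$ for $1<p_T^2<30\,\mathrm{GeV}^2$. It suggests about $50\,$fb instead of $27.6\,$fb at the EIC, in the upper part of the LO band. This figure is only an estimate, since it omits the rest of the NLO correction and applies the heavy-quark limit at $m/M=0.23$.

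The formulas have different ranges of use. Equations~(\ref{eq:K}) and (\ref{eq:NLL}) keep the full mass dependence and hold for all Born kinematics, at leading power in $1-z$. Equations~(\ref{eq:born})--(\ref{eq:nlo}) describe the short-distance coefficient for $E\ll m_c$. In the two-photon case, the leading threshold term exceeds the full LO result by a factor of $2.8$ already at $E=2.4\,$GeV, so Table~\ref{tab} does not give collider averages. The normalization of Eq.~(\ref{eq:HQ}) has large power corrections at physical masses. At $m/M=0.23$, for example, the pseudoscalar and vector fragmentation probabilities are $93\%$ and $44\%$ of their limits \cite{BCY}.

\section{Conclusion and outlook}

In this paper, the NRQCD description of $B_c$, $B_s$ and $D_s$ electroproduction is extended beyond LO. All threshold-singular NLO terms are determined, and the soft-gluon terms are resummed to NLL accuracy as a spin-independent weight. Coulomb exchange between the open quarks and the meson constituents is shown to drop out at NLO. The closed-form threshold amplitudes give a large double-spin asymmetry, an amplitude zero at $Q^2=38\,\mathrm{GeV}^2$, and a $B_c^*/B_c$ ratio that falls with $Q^2$. In the heavy-quark limit the cross section factorizes at all $p_T$, and the light-quark mass affects only its normalization.

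A complete NLO prediction for HERA and the EIC still requires the function $C_0$, the hard real emission, and a numerical convolution with parton distributions. Equations~(\ref{eq:K}) and (\ref{eq:nlo}) fix the threshold behavior that such a calculation must reproduce, and Eq.~(\ref{eq:NLL}) can be matched to it.

\end{document}
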